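\documentclass[reqno,11pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath,amsthm,bbm}

\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\slim}{s-lim}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\BMOA}{\operatorname{BMOA}}
\newcommand{\simp}{\mathrm{simp}}
\newcommand{\ac}{\mathrm{ac}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\jap}[1]{\langle#1\rangle}
\newcommand{\bbT}{\mathbb T}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bS}{\mathbf S}
\newcommand{\calM}{\mathcal M}
\newcommand{\calN}{\mathcal N}
\newcommand{\calU}{\mathcal U}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\eps}{\varepsilon}
\newcommand{\1}{\mathbbm 1}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\numberwithin{equation}{section}

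\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{corollary}[theorem]{\bf Corollary}
\theoremstyle{remark}
\newtheorem*{remark*}{\bf Remark}

\begin{document}

\title[The range of the spectral map]{The range of the spectral map for non-compact Hankel operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the inverse spectral problem for bounded Hankel operators in the form considered by
G\'erard, Pushnitski and Treil. We define concrete spectral data with no restriction on the spectral
type or multiplicity, and show that they determine the operator. We give a necessary and sufficient
condition for a datum to come from a Hankel operator, in terms of the absolutely continuous part of a
unitary operator $W$ built from the phases. G\'erard, Pushnitski and Treil asked whether the correct
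condition is that $W$ has singular spectrum. We prove that this is always sufficient, but not
necessary: every unitary operator with simple spectrum in an infinite-dimensional space is the
operator $W$ of a compact Hankel operator. Finally, in the case of simple spectrum we determine the
spectral types over which the spectral map is surjective. They are exactly those for which every
non-zero point of the spectrum is an eigenvalue.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec.intro}

\subsection{Overview}
The unitary equivalence class of a Hankel operator does not determine the operator; see \cite{MPT}
for the classical form of the inverse problem. In their work on the cubic Szeg\H{o} equation,
G\'erard and Grellier \cite{GG1,GG2} found that uniqueness is restored if a Hankel operator $\Gamma$
is considered together with its truncation $\Gamma S$. For compact operators they obtained a
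bijection between symbols and an explicit set of spectral data. G\'erard and Pushnitski proved
analogous results when both $\Gamma$ and $\Gamma S$ are positive \cite{GP1}, and when $\abs{\Gamma}$
has finite spectrum \cite{GP2}.

Non-compact operators with simple spectrum were treated by G\'erard, Pushnitski and Treil \cite{GPT}.
Their datum consists of a measure and two unimodular functions, which we call \emph{phases}. They
proved that the spectral map is injective and not surjective, and that a datum is in its range
precisely when a certain contraction $T$ is asymptotically stable, i.e.\ $T^n\to0$ strongly. They
also restated this in terms of the spectrum of $\Re T$. Under additional assumptions at the origin,
they reduced it to the singularity of the spectrum of a much simpler unitary operator $W$, and they
asked whether this reduction is always valid \cite[Section~8.4]{GPT}. Liang and Treil \cite{LT}
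proved uniqueness and the stability criterion for arbitrary multiplicity, using operator-valued data.
The problem of finding a concrete form of such data in the presence of absolutely continuous (a.c.)
spectrum was raised in \cite[Section~1.13]{GPT}.

Our results are as follows.
\begin{itemize}
\item Every bounded Hankel operator is determined by a datum consisting of two scalar measures and a
scalar function (Theorem~\ref{thm.uniq}).
\item A datum comes from a Hankel operator if and only if, under the iterations of $W$, every a.c.\
vector drifts to the zero point of the spectrum of the modulus (Theorem~\ref{thm.main}). No additional
assumptions are needed.
\item The question of \cite{GPT} has a negative answer. Singularity of $W$ is sufficient, and it is
necessary only up to an a.c.\ part of multiplicity one, which can be arbitrary
(Theorems~\ref{thm.sing} and~\ref{thm.univ}).
\item For simple spectrum, we find all spectral types of the modulus over which the spectral map is
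surjective (Theorem~\ref{thm.type}). If one of the phases is smooth, we describe the range explicitly
(Theorem~\ref{thm.smooth}).
\end{itemize}

The Kato--Rosenblum theorem is applied to problems of this kind in \cite{GPT,GP3}. In general $T-W$
is not trace class, but it becomes so after multiplication by the modulus. We therefore use wave
operators with the modulus as the identification. The main point is a monotonicity property, which
shows that this identification loses no information about $T$.

\subsection{The structure of the paper}
The rest of this section defines the spectral data. The results on the range are stated in
Section~\ref{sec.results}. Uniqueness is proved in Section~\ref{sec.prelim}, and
Section~\ref{sec.back} lists the facts that we quote from operator theory. The criterion is proved in
Section~\ref{sec.main} and applied in Sections~\ref{sec.eigen} and~\ref{sec.smooth}.
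Section~\ref{sec.counter} contains the counterexamples.

\subsection{Notation}
Hilbert spaces are separable and non-zero, and subspaces are closed. We write $\simeq$ for unitary
equivalence and $\norm{\cdot}_1$ for the norm of the trace class $\bS_1$. The relation $B\equiv B'$
means that $B-B'\in\bS_1$. The indicator of a set $E$ is $\chi_E$, and $\chi_t=\chi_{\{t\}}$. The
cyclic subspace of a self-adjoint operator $M$ generated by $p$ is $\jap{p}_M$. By $H^2$ we denote the
Hardy space on the circle $\bbT$, by $P$ the Szeg\H{o} projection and by $S$ the shift.

An anti-linear operator $H$ is \emph{symmetric} if $\jap{Hf,g}=\jap{Hg,f}$, and a \emph{conjugation}
is an anti-linear isometric involution. A bounded symmetric $H$ commutes with real functions of
$\abs{H}=(H^2)^{1/2}$. It factorises as
\begin{equation}\label{polar}
H=J\abs{H},\qquad J=\slim_{\eps\to0_+}H(\abs{H}+\eps)^{-1},
\end{equation}
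where $J$ is a conjugation on $(\Ker H)^\perp$ commuting with $\abs{H}$; cf.\ \cite{GaPu}.

\subsection{Hankel operators and systems}
For $u\in\BMOA$, $u\neq0$, consider the anti-linear Hankel operator $H_uf=P(u\overline f)$ in $H^2$
and its truncation $\wt H_u=S^*H_u=H_uS$. Both are bounded and symmetric, and
$\wt H_u^2=H_u^2-\jap{\cdot,u}u$.

We call a triple $(H,\wt H,p)$ in a Hilbert space $X$ a \emph{system} if
\begin{itemize}
\item[(S1)] $H$ and $\wt H$ are bounded symmetric anti-linear operators, $\Ker H=\{0\}$, $p\in X$,
and $\wt H^2=H^2-\jap{\cdot,p}p$;
\item[(S2)] no non-zero subspace orthogonal to $p$ is invariant for both $H$ and $\wt H$.
\end{itemize}
Apart from (S2), this is the setting of \cite{LT}. The restrictions of $H_u$ and $\wt H_u$ to
$\overline{\Ran}H_u$, with $p=u$, form a system (see Section~\ref{sec.T}). We call it the
\emph{system of $u$}.

Given a system, put $M=\abs{H}$ and $\wt M=\abs{\wt H}$, and write $H=JM$, $\wt H=\wt J\wt M$ as in
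\eqref{polar}. By (S1), $\Ker\wt M$ is spanned by the (possibly zero) vector $\chi_0(\wt M)p$. We
extend $\wt J$ to a conjugation on $X$ by requiring that it fix this vector. Our main object is the
unitary operator
\[
W=\wt JJ.
\]
By (S1), we have $\jap{p}_M=\jap{p}_{\wt M}$, and $M=\wt M$ on $Y:=\jap{p}_M^\perp$. Let $\rho$ and
$\wt\rho$ be the spectral measures of $M$ and $\wt M$ corresponding to $p$. The measure $\rho\ne0$ is
finite, is carried by a bounded subset of $(0,\infty)$, and satisfies
\begin{equation}\label{norm}
\int s^{-2}\,d\rho(s)\le1,
\end{equation}
because $\abs{\jap{f,p}}\le\norm{Mf}$. On $\jap{p}_M$, the triple $(M,\wt M,p)$ is unitarily
equivalent to $(\calM,\wt\calM,\1)$ in $L^2(\rho)$, where $\calM$ is multiplication by $s$ and
$\wt\calM=(\calM^2-\jap{\cdot,\1}\1)^{1/2}$. In particular, $\rho$ determines $\wt\rho$.

\subsection{The case of simple spectrum}
We call a system \emph{simple} if $Y=\{0\}$. Let $\BMOA_\simp$ be the class of those $u$ for which
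$H_u^2$ and $\wt H_u^2$ have simple spectra on $\overline{\Ran}H_u$. By \cite[Theorem~1.1]{GPT}, the
system of $u$ is simple if and only if $u\in\BMOA_\simp$. By \cite[Proposition~1.2 and
Section~2.3]{GPT}, a simple system can be realised in $L^2(\rho)$ with $M=\calM$, $p=\1$ and
\[
Jf=\overline\Psi(M)\overline f,\qquad \wt Jf=\wt\Psi(\wt M)\overline f,\qquad
W=\wt\Psi(\wt M)\Psi(M).
\]
Here $\Psi$ and $\wt\Psi$ are unimodular Borel functions, and $\wt\Psi(0)=1$. Every triple
$(\rho,\Psi,\wt\Psi)$ with $\rho$ as above defines a simple system in this way. These triples are the
data of \cite{GPT}; we call them \emph{simple data}.

\subsection{Spectral data of arbitrary multiplicity and uniqueness}\label{sec.data}
In general, $J$ commutes with $M$ while $\wt J$ commutes with $\wt M$. We transfer the two
conjugations to a space where they commute with the same operator. Let $\nu=\rho+\wt\rho$,
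$a=(d\rho/d\nu)^{1/2}$ and $\wt a=(d\wt\rho/d\nu)^{1/2}$. Put
\[
\wh X=L^2(\nu)\oplus Y,\qquad \wh M=s\oplus M|_Y,\qquad e=\1\oplus0,
\]
and define isometries $\iota,\wt\iota:X\to\wh X$ by
\[
\iota(f(M)p+y)=af\oplus y,\qquad \wt\iota(f(\wt M)p+y)=\wt af\oplus y,\qquad y\in Y.
\]
The orthogonal complement of $\Ran\iota$ is $L^2(\{a=0\},\nu)$. Let $C$ be the conjugation on $\wh X$
equal to $\iota J\iota^*$ on $\Ran\iota$ and to complex conjugation on this complement. Define $\wt C$
in the same way from $\wt\iota$ and $\wt J$. Both commute with $\wh M$, and hence so does the unitary
operator $\wh W=\wt CC$. Let $E$ be the joint spectral measure of $(\wh M,\wh W)$ on
$[0,\infty)\times\bbT$. Define a measure $\mu$ and a function $\kappa$ by
\[
d\mu(s,\zeta)=\jap{dE\,e,e},\qquad \kappa(s,\zeta)\,d\mu(s,\zeta)=\jap{dE\,e,Ce}.
\]
The triple $\Lambda=(\rho,\mu,\kappa)$ is the \emph{spectral datum} of the system. For the system of
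$u$ we denote it by $\Lambda(u)$.

An \emph{abstract spectral datum} is any triple $(\rho,\mu,\kappa)$ such that
\begin{itemize}
\item[(D1)] $\rho\ne0$ is a finite measure carried by a bounded subset of $(0,\infty)$, satisfying
\eqref{norm};
\item[(D2)] $d\mu(s,\zeta)=d\mu_s(\zeta)\,d\nu(s)$, where $\mu_s$ are probability measures on $\bbT$,
and $\mu_0=\delta_1$ if $\nu(\{0\})>0$;
\item[(D3)] $\kappa\in L^\infty(\mu)$, $\abs{\kappa}\le1$, with $\kappa=1$ where $a(s)=0$ and
$\kappa=\zeta$ where $\wt a(s)=0$.
\end{itemize}

\begin{theorem}[Uniqueness]\label{thm.uniq}
The spectral datum gives a bijection between systems, up to unitary equivalence, and abstract spectral
data. The map $u\mapsto\Lambda(u)$ is injective on $\BMOA\setminus\{0\}$.
\end{theorem}

For a simple system, extend $\Psi$ by $1$ to $\{a=0\}$ and $\wt\Psi$ by $1$ to $\{\wt a=0\}$. Then
$\mu_s$ is the point mass at $\Psi(s)\wt\Psi(s)$ and $\kappa=\Psi$, so we recover the data of
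\cite{GPT}. The use of measures on $\bbT$ to encode multiplicity goes back to the treatment of compact
operators in \cite{LT}. Injectivity at the level of systems is also proved there; what
Theorem~\ref{thm.uniq} adds is the concrete parametrisation.

\section{The problem of surjectivity}\label{sec.results}

\subsection{The criterion}
We call an abstract spectral datum \emph{admissible} if it equals $\Lambda(u)$ for some $u\in\BMOA$.

\medskip
\textbf{Question:} \emph{Which data are admissible?}
\medskip

\noindent
Below, $M$ and $W$ are the operators of the system corresponding to the datum, and $X_\ac$ is the
a.c.\ subspace of $W$.

\begin{theorem}\label{thm.main}
For every abstract spectral datum, the limit
\[
A=\slim_{n\to+\infty}W^{-n}MW^n|_{X_\ac}
\]
exists and is a non-negative operator in $X_\ac$ commuting with $W$. Moreover:
\begin{enumerate}
\item The datum is admissible if and only if $A=0$, that is, if and only if
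\[
\lim_{n\to+\infty}\norm{MW^nf}=0\quad\text{for every } f\in X_\ac.
\]
\item The restriction of $W$ to $\Ker A$ has spectral multiplicity at most one.
\end{enumerate}
\end{theorem}

The operator $A$ is a symbol of $M$ with respect to $W$, in the sense of the theory of almost
commuting pairs \cite{CP}. The condition $A=0$ obviously holds if $M$ is compact or if $W=I$. This
explains the surjectivity theorems of \cite{GG1} and \cite{GP1}.

\subsection{Admissibility and singular spectrum}
The question of \cite[Section~8.4]{GPT} is whether a simple datum is admissible if and only if $W$ has
purely singular spectrum. The next two theorems answer it.

\begin{theorem}\label{thm.sing}
\begin{enumerate}
\item If $W$ has purely singular spectrum, then the datum is admissible. If the datum is admissible,
then the a.c.\ spectrum of $W$ has multiplicity at most one.
\item Admissibility is equivalent to the singularity of the spectrum of $W$ in each of the following
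cases:
\begin{itemize}
\item[(a)] $\int s^{-2}d\rho<1$ or $\int s^{-4}d\rho<\infty$;
\item[(b)] the datum is simple and at least one of the limits $\Psi(0_+)$, $\wt\Psi(0_+)$ exists.
\end{itemize}
\end{enumerate}
\end{theorem}

For a Hankel operator, (a) means that $\Ker H_u\ne\{0\}$; see \cite{GPT,LT}. The equivalence in (ii)
was known for simple data under a trace class assumption that implies (a) \cite[Theorem~8.1 and
Remark~8.2]{GPT}, and when both phases are H\"older continuous at the origin \cite[Theorem~8.5]{GPT}.
In general it fails, and part (i) cannot be improved.

\begin{theorem}\label{thm.univ}
Let $U$ be a unitary operator with simple spectrum in an infinite-dimensional space.
\begin{enumerate}
\item There is $u\in\BMOA_\simp$ such that $H_u$ is compact and $W\simeq U$. The singular values of
$H_u$ can be made to decay faster than any given positive sequence.
\item There is a simple datum with $W\simeq U$ and $M-I$ compact, which is admissible if and only if
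$U$ has purely singular spectrum.
\end{enumerate}
\end{theorem}

For example, $U$ can be the bilateral shift. It follows that no condition on the unitary equivalence
class of $W$ alone describes the range.

\subsection{Surjectivity over a given spectral type}

\begin{theorem}\label{thm.type}
\begin{enumerate}
\item Suppose that every non-zero point of $\supp\rho$ is an atom of $\nu=\rho+\wt\rho$. Then
$(\rho,\mu,\kappa)$ is admissible if and only if $\mu_t$ is singular for every atom $t$ of $\nu$. In
particular, all simple data $(\rho,\Psi,\wt\Psi)$ are admissible.
\item Let $\rho_0$ be a finite measure carried by a bounded subset of $(0,\infty)$. Suppose that some
point $s_*>0$ of $\supp\rho_0$ is not an atom of $\rho_0$. Then there is a non-admissible simple datum
$(\rho,\Psi,\wt\Psi)$ such that $\rho$ is equivalent to $\rho_0$ and both phases take values $\pm1$.
\end{enumerate}
Consequently, let $M_0\ge0$ be a bounded injective operator with simple spectrum. All simple data with
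$M\simeq M_0$ are admissible if and only if every non-zero point of the spectrum of $M_0$ is an
eigenvalue.
\end{theorem}

Part (i) covers the compact case of \cite{GG2} and the finite spectrum case of \cite{GP2}, with
singular measures in place of inner functions. It also allows infinitely many accumulation points.
Part (ii) shows that pure point spectrum is not enough for surjectivity, even for real phases, which
correspond to self-adjoint Hankel matrices \cite[Theorem~1.6]{GPT}. The counterexamples in \cite{GPT}
all have continuous spectrum.

\subsection{The case of one smooth phase}

\begin{theorem}\label{thm.smooth}
Let $(\rho,\Psi,\wt\Psi)$ be a simple datum, with unimodular phases defined everywhere on
$(0,\infty)$. Suppose that $(0,\infty)=O\cup\wt O$, where $O$ and $\wt O$ are open, $\Psi\in C^2(O)$
and $\wt\Psi\in C^2(\wt O)$. Then the datum is admissible if and only if the pushforwards of
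$\rho|_{\wt O}$ and $\wt\rho|_{O}$ by the map $\Psi\wt\Psi$ are singular measures on $\bbT$.
\end{theorem}

For instance, if $\wt\Psi\in C^2(0,\infty)$, then for arbitrary $\rho$ and $\Psi$ the condition is
that $\rho\circ(\Psi\wt\Psi)^{-1}$ be singular. Nothing is assumed at the origin.

\begin{corollary}\label{cor.generic}
For every $\rho$, the admissible pairs $(\Psi,\wt\Psi)$ form a dense $G_\delta$ subset of the set of
all pairs of phases, in the topology of $L^2(\rho)\times L^2(\wt\rho)$.
\end{corollary}

\subsection{What remains open}
For general rough phases our criterion still requires the spectral analysis of $W$, and we do not have
a closed formula in terms of the datum. By Theorem~\ref{thm.univ}(ii), any such formula would have to
detect the a.c.\ spectrum of an arbitrary unitary operator with simple spectrum. Also,
Theorem~\ref{thm.type} concerns spectral types. We do not characterise the individual measures $\rho$
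for which all phases are admissible.

\section{Proofs of preliminary results}\label{sec.prelim}

\subsection{Systems and abstract spectral data}
Here we prove the first statement of Theorem~\ref{thm.uniq}. The construction of
Section~\ref{sec.data} uses only (S1), and in Steps 1 and 2 we assume only (S1).

\emph{Step 1: the datum satisfies \textup{(D1)--(D3)}.}
We have $C\wh MC=\wh M$ and $C\wh WC=\wh W^*$. Hence, abbreviating $F(\wh M,\wh W)$ to $F$, we have
$CFC=\overline F$ for bounded Borel functions $F$. So $\jap{dE\,Ce,Ce}=d\mu$. By the Cauchy--Schwarz
inequality, $\kappa$ is well defined and $\abs{\kappa}\le1$. Moreover,
\begin{equation}\label{gram}
\norm{Fe+GCe}^2=\int\bigl(\abs{F}^2+\abs{G}^2+2\Re(\kappa F\overline G)\bigr)d\mu .
\end{equation}
The first marginal of $\mu$ is $\nu$. The conjugation $C$ fixes $\chi_{\{a=0\}}e$, so $\kappa=1$ on
$\{a=0\}$. The conjugation $\wt C=\wh WC$ fixes $\chi_{\{\wt a=0\}}e$, so $\kappa=\zeta$ on
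$\{\wt a=0\}$. Both conjugations fix $\chi_0e$, so $\mu_0=\delta_1$ if $\nu(\{0\})>0$.

\emph{Step 2: condition \textup{(S2)} holds if and only if the vectors $Fe+GCe$ are dense in $\wh X$.}
A subspace orthogonal to $p$ and invariant for $H$ and $\wt H$ is invariant for $M$, and so lies in
$Y$. By \eqref{polar}, such subspaces are exactly the subspaces of $Y$ invariant for $M$, $J$ and
$\wt J$. Both $\iota$ and $\wt\iota$ are the identity on $Y$. So these are exactly the subspaces of
$\wh X$ orthogonal to $e$ and invariant for $\wh M$, $C$ and $\wt C$. The largest of them is the
orthogonal complement of the vectors $Fe+GCe$.

\emph{Step 3: the datum determines the system.}
By Step 2 and \eqref{gram}, the space $\wh X$ is obtained from pairs $(F,G)$, with the seminorm given
by the right side of \eqref{gram}, by taking the quotient and the completion. In this model $\wh M$
and $\wh W$ are multiplications by $s$ and $\zeta$, and
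\begin{equation}\label{model1}
e=(1,0),\qquad C(F,G)=(\overline G,\overline F),\qquad \wt C=\wh WC.
\end{equation}
The system is recovered by setting $Y=\jap{e}_{\wh M}^\perp$, $X=L^2(\rho)\oplus Y$, $p=\1\oplus0$ and
\begin{equation}\label{model2}
M=\calM\oplus\wh M|_Y,\quad \wt M=\wt\calM\oplus\wh M|_Y,\quad
J=\iota^*C\iota,\quad \wt J=\wt\iota^{\,*}\wt C\,\wt\iota .
\end{equation}

\emph{Step 4: every abstract datum occurs.}
Given $(\rho,\mu,\kappa)$, define $\wh X$ as in Step 3. Then \eqref{model1} defines two conjugations
commuting with $\wh M$, and $\jap{e}_{\wh M}$ is identified with $L^2(\nu)$. By (D3) and \eqref{gram},
$C$ acts as complex conjugation on $L^2(\{a=0\},\nu)$, and $\wt C$ does so on $L^2(\{\wt a=0\},\nu)$.
Hence $C$ preserves $\Ran\iota$ and $\wt C$ preserves $\Ran\wt\iota$. So \eqref{model2} defines
conjugations $J$ and $\wt J$, commuting with $M$ and $\wt M$ respectively. By (D2) and (D3),
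$\Ker\wh M$ is spanned by $\chi_0e$, and $\wt C$ fixes this vector. Thus $M$ is injective and $\wt J$
has the required normalisation. The triple $(JM,\wt J\wt M,p)$ satisfies (S1), and its datum is the
given one by construction. It satisfies (S2) by Step 2. \qed

\subsection{The contraction $T$}\label{sec.T}
The material of this subsection is taken from \cite{GPT,LT}, where $T$ is denoted by $\Sigma^*$. We
include the short proofs.

Assume (S1). Since $\norm{\wt Hf}\le\norm{Hf}$ and $\abs{\jap{f,p}}\le\norm{Hf}$, there are a unique
linear contraction $T$ and a unique vector $q$ such that $TH=\wt H$ and $Hq=p$. Symmetry and (S1) give
\begin{equation}\label{T}
TH=\wt H=HT^*,\qquad \norm{f}^2-\norm{Tf}^2=\abs{\jap{f,q}}^2 .
\end{equation}
For the triple coming from $u$, the operator $T$ is the restriction of $S^*$ and $q$ is the projection
of $z^0$ onto $\overline{\Ran}H_u$. Therefore
\begin{equation}\label{coeff}
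\wh u_k=\jap{T^kp,q},\qquad k\ge0.
\end{equation}
This triple satisfies (S2). Indeed, let $Z\perp p$ be invariant for $H$ and $\wt H$. Then $HZ$ is
dense in $Z$ and $\norm{THf}=\norm{Hf}$ for $f\in Z$. So $T$ maps $Z$ isometrically into itself, and
$Z=\{0\}$ because $S^{*n}\to0$ strongly. Formula \eqref{coeff} shows that the system determines $u$,
which completes the proof of Theorem~\ref{thm.uniq}.

\begin{proposition}[\cite{GPT,LT}]\label{prp.stab}
A datum is admissible if and only if $T$ is asymptotically stable.
\end{proposition}
\begin{proof}
Necessity is clear. If $T^n\to0$ strongly, then by \eqref{T} the map
$\calU f=\sum_{k\ge0}\jap{T^kf,q}z^k$ is an isometry $X\to H^2$. It satisfies $\calU T=S^*\calU$ and
$\calU^*z^0=q$. Hence $S^*\calU H\calU^*=\calU\wt H\calU^*=\calU H\calU^*S$, so $\calU H\calU^*=H_u$
with $u=\calU Hq=\calU p$. Thus $\calU$ maps our system onto the system of $u$.
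\end{proof}

\section{Operator theoretic background}\label{sec.back}

\subsection{Wave operators}
We use the unitary version of Pearson's theorem; see \cite{Pearson} and \cite[Chapter~6]{Yafaev}. Here
$P_\ac(U)$ is the projection onto the a.c.\ subspace of $U$.

\begin{theorem}\label{thm.P}
Let $U_1$, $U_2$ be unitary operators in $X_1$, $X_2$, and let $B:X_1\to X_2$ be a bounded operator
with $U_2B\equiv BU_1$. Then the limit
\[
\Omega=\slim_{n\to+\infty}U_2^{-n}BU_1^nP_\ac(U_1)
\]
exists, $\Omega U_1=U_2\Omega$, and $\Ran\Omega$ lies in the a.c.\ subspace of $U_2$. Moreover,
$\Omega^*=\slim_{n\to+\infty}U_1^{-n}B^*U_2^nP_\ac(U_2)$.
\end{theorem}

We also need Rosenblum's estimate. Suppose that the spectral measure of $W$ corresponding to $f$ has
a density bounded by $c$ with respect to the normalised Lebesgue measure. By Parseval's identity,
$\sum_n\abs{\jap{W^nf,g}}^2\le c\norm{g}^2$ for all $g$. Using the Schmidt expansion of $W^*BW-B$ and
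telescoping, we find that for every bounded $B$ with $[W,B]\in\bS_1$,
\begin{equation}\label{Ros}
\abs{\jap{BW^nf,W^nf}-\jap{Bf,f}}\le c\,\norm{[W,B]}_1,\qquad n\ge0.
\end{equation}

\subsection{Functions of self-adjoint operators}
If $M\equiv\wt M$ are bounded and self-adjoint, and $g\in C^2(\bbR)$ has compact support, then
$g(M)\equiv g(\wt M)$. This is a case of a theorem of M.~G.~Krein; see \cite[Chapter~8]{Yafaev}.

\subsection{Unitary dilations}\label{sec.dil}
A contraction $T$ in $X$ has a minimal unitary dilation $V$, acting in a space $X'\supset X$. This
means that $T^n=P_XV^n|_X$ for $n\ge0$, and that the subspaces $V^nX$, $n\in\bbZ$, span $X'$. The
operator $V$ is the orthogonal sum of the unitary part of $T$ and of a purely a.c.\ operator
\cite[Theorems~I.3.2 and~II.6.4]{SzNF}. In particular, the singular subspace of $V$ lies in $X$ and
reduces $T$, and $T=V$ on it.

\section{Reduction to the a.c.\ part of $W$: proof of Theorem~\ref{thm.main}}\label{sec.main}

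\subsection{Two lemmas}
Let $V$ be the minimal unitary dilation of $T$. For simple data, the following two lemmas are
essentially Lemmas~A.1 and~7.3 of \cite{GPT}.

\begin{lemma}\label{lma.trace}
We have $M\equiv\wt M$, $WM\equiv MW$ and $VM\equiv MW$, where in the last relation $M$ is regarded as
a map from $X$ to $X'$.
\end{lemma}
\begin{proof}
We have
\[
M-\wt M=\frac2\pi\int_0^\infty t^2\bigl((\wt M^2+t^2)^{-1}-(M^2+t^2)^{-1}\bigr)dt .
\]
The integrand has rank one and norm at most $\min(1,t^{-2}\norm{p}^2)$, so $M\equiv\wt M$. Next,
\[
WM=\wt JMJ\equiv\wt J\wt MJ=\wt MW\equiv MW,\qquad TM=THJ=\wt HJ=\wt MW\equiv MW.
\]
Finally, $\norm{(V-T)f}^2=\norm{f}^2-\norm{Tf}^2$ for $f\in X$, so $(V-T)|_X$ has rank one by
\eqref{T}.
\end{proof}

\begin{lemma}\label{lma.ac}
The spectrum of $V$ is purely a.c.
\end{lemma}
\begin{proof}
Let $Z\subset X$ be the singular subspace of $V$, and let $f\in Z$, $g\in X\ominus Z$. By \eqref{T},
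for $n\ge0$,
\[
\jap{V^nHf,g}=\jap{HT^{*n}f,g}=\jap{Hg,T^{*n}f}=\jap{V^nHg,f}.
\]
On the left are the moments of an a.c.\ measure, and on the right those of a singular one. By the
F.\ and M.~Riesz theorem, the singular measure is zero. (The same theorem is used for a similar purpose
in \cite{GP4}.) Taking $n=0$, we find $HZ\subset Z$. Then $\wt HZ=THZ\subset Z$, and
$\abs{\jap{f,p}}^2=\norm{Hf}^2-\norm{THf}^2=0$. By (S2), $Z=\{0\}$.
\end{proof}

By Lemma~\ref{lma.trace} and Theorem~\ref{thm.P}, the limit $A$ exists, maps $X_\ac$ into itself and
commutes with $W$. It is clearly non-negative. For $f\in X_\ac$ we have $W^nf\to0$ weakly, so $M$ can
be replaced by $\wt M$ in the definition of $A$. Approximation by polynomials gives, for every
continuous function $\eta$,
\begin{equation}\label{calc}
W^{-n}\eta(L)W^nf\to\eta(A)f,\qquad f\in X_\ac,\quad L=M\text{ or }\wt M.
\end{equation}

\subsection{Proof of part (i)}
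\emph{Step 1: the wave operator.}
By the two lemmas and Theorem~\ref{thm.P}, the limits
\[
\Omega=\slim_{n\to+\infty}V^{-n}MW^nP_\ac(W),\qquad
\Omega^*=\slim_{n\to+\infty}W^{-n}MP_XV^n
\]
exist, and $\norm{\Omega f}=\norm{Af}$ for $f\in X_\ac$. Thus $A=0$ if and only if $\Omega^*=0$. Put
\[
\calN=\{y\in X':\ P_XV^ny\to0\text{ as }n\to+\infty\}.
\]
This subspace reduces $V$. By the minimality of the dilation, $T$ is asymptotically stable if and only
if $\calN=X'$. In view of Proposition~\ref{prp.stab}, it suffices to prove that
$\Ker\Omega^*=\calN$. The inclusion $\calN\subset\Ker\Omega^*$ is obvious.

\emph{Step 2: monotonicity.}
Let $y\perp\calN$ and $f_n=P_XV^ny$. For $g\in X$ and $n\ge0$ we have $P_XV^n(V-T)g=0$, so
$(V-T)g\in\calN$. Since also $V^{n+1}y\perp\calN$, we get
\[
\jap{T^*f_{n+1},g}=\jap{V^{n+1}y,Tg}=\jap{V^{n+1}y,Vg}=\jap{f_n,g}.
\]
Hence $f_n=T^*f_{n+1}$, and by \eqref{T},
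\[
\norm{Mf_n}=\norm{HT^*f_{n+1}}=\norm{\wt Hf_{n+1}}\le\norm{Mf_{n+1}}.
\]
So the sequence $\norm{Mf_n}$ increases to its limit $\norm{\Omega^*y}$. If $\Omega^*y=0$, then all
$f_n$ vanish, because $M$ is injective. Then $y\in\calN$, and so $y=0$. This proves that
$\Ker\Omega^*=\calN$. \qed

\begin{remark*}
The polar decomposition of $\Omega$ gives $W|_{X_\ac\ominus\Ker A}\simeq V|_{\calN^\perp}$. So the
part of the dilation that obstructs stability is identified exactly.
\end{remark*}

\subsection{Proof of part (ii)}
For any $f\in X$,
\[
\norm{MWf}^2\ge\norm{\wt MWf}^2=\norm{\wt MJf}^2=\norm{Mf}^2-\abs{\jap{f,Jp}}^2 .
\]
Suppose that $f\in\Ker A$ and $W^nf\perp Jp$ for all $n\ge0$. Then $\norm{MW^nf}$ is non-decreasing
and tends to zero, so $f=0$. Hence the projection of $Jp$ onto $\Ker A$ is cyclic for the restriction
of $W^*$ to $\Ker A$. \qed

\section{Eigenvectors of $A$: proof of Theorems~\ref{thm.sing} and~\ref{thm.type}(i)}
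\label{sec.eigen}

\subsection{Concentration at a point}
Fix $t\ge0$. For $\eps>0$, let
\[
\varphi_\eps(s)=\frac{\eps^2}{(s^2-t^2)^2+\eps^2}\quad(s\ne t),\qquad \varphi_\eps(t)=0,\qquad
D_\eps=\varphi_\eps(M)-\varphi_\eps(\wt M).
\]
The functions $\varphi_\eps$ tend to zero pointwise and boundedly as $\eps\to0$.

\begin{lemma}\label{lma.conc}
Let $L=M$ or $L=\wt M$, and suppose that $\norm{[W,\varphi_\eps(L)]}_1\to0$ as $\eps\to0$. Then
$\norm{\chi_t(L)W^nf}\to\norm{f}$ as $n\to+\infty$, for every $f\in\Ker(A-t)$.
\end{lemma}
\begin{proof}
The subspace $\Ker(A-t)$ reduces $W$. By density, we may assume that $f$ has a spectral density
bounded by a constant $c$. The function $\varphi_\eps+\chi_t$ is continuous and equals $1$ at $t$. By
\eqref{calc} and \eqref{Ros},
\[
\norm{f}^2-\liminf_{n}\norm{\chi_t(L)W^nf}^2
=\limsup_{n}\jap{\varphi_\eps(L)W^nf,W^nf}
\le\jap{\varphi_\eps(L)f,f}+c\,\norm{[W,\varphi_\eps(L)]}_1 .
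\]
The right side tends to zero as $\eps\to0$.
\end{proof}

\begin{lemma}\label{lma.atom}
The hypothesis of Lemma~\ref{lma.conc} holds with $L=M$ if $t$ is an atom of $\nu$, and also if $t=0$
and $\int s^{-2}d\rho<1$.
\end{lemma}
\begin{proof}
Since $J$ commutes with $\varphi_\eps(M)$ and $\wt J$ with $\varphi_\eps(\wt M)$, we have
$[W,\varphi_\eps(M)]=(\wt JD_\eps-D_\eps\wt J)J$. So it suffices to show that $\norm{D_\eps}_1\to0$.
With $z=t^2+i\eps$, put
\[
G_\eps=-i\eps\bigl((M^2-z)^{-1}-(\wt M^2-z)^{-1}\bigr),\qquad G_0=\chi_t(M)-\chi_t(\wt M).
\]
Then $D_\eps=\Re G_\eps-G_0$. The operators $G_\eps$ have rank one, and both $G_\eps$ and $G_\eps^*$
tend to $G_0$ strongly. We claim that $\norm{G_\eps-G_0}_1\to0$.

Let $t$ be an atom of $\nu$. Then $G_0\neq0$: otherwise $M$ and $\wt M$ would have the same eigenspace
at $t$, which by (S1) would be orthogonal to $p$. Choose $g$, $h$ with $\jap{G_0g,h}\ne0$. For small
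$\eps$,
\[
G_\eps=\jap{G_\eps g,h}^{-1}\jap{\cdot,G_\eps^*h}\,G_\eps g,
\]
and the right side converges in the trace norm.

Now let $t=0$ and $\int s^{-2}d\rho<1$. By the resolvent formula for rank one perturbations,
\[
\norm{G_\eps}_1=\Bigl|1-\int\frac{d\rho(s)}{s^2-i\eps}\Bigr|^{-1}
\int\frac{\eps\,d\rho(s)}{s^4+\eps^2}.
\]
This tends to zero by \eqref{norm} and dominated convergence. In particular $G_0=0$, and the claim
follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm.sing}}
Part (i) is immediate from Theorem~\ref{thm.main}. For part (ii), it suffices to show that
$\Ker A=\{0\}$, because then $A=0$ is equivalent to $X_\ac=\{0\}$. We take $t=0$.

\emph{Case \textup{(a)}.}
If $\int s^{-2}d\rho=1$ and $\int s^{-4}d\rho<\infty$, then $M^{-2}p\in\Ker\wt M$, so $0$ is an atom
of $\nu$. Thus Lemma~\ref{lma.atom} applies under either alternative in (a). Since $\chi_0(M)=0$,
Lemma~\ref{lma.conc} gives $\Ker A=\{0\}$.

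\emph{Case \textup{(b)}.}
If $\Ker\wt M\neq\{0\}$, then $0$ is an atom of $\nu$ and the previous argument applies. So we may
assume that $\chi_0(M)=\chi_0(\wt M)=0$. Then $D_\eps=\Re G_\eps$ has rank at most two and norm at
most one.

We have $\sup_ss\varphi_\eps(s)\to0$. Also, $M-\wt M$ is compact, and $\varphi_\eps(M)$ and
$\varphi_\eps(\wt M)$ tend to zero strongly. Hence $\norm{MD_\eps}+\norm{\wt MD_\eps}\to0$. Suppose
that $\Psi(0_+)$ exists. For every $\delta>0$ we have $\abs{\Psi(s)-\Psi(0_+)}\le\delta+C_\delta s$
with some $C_\delta$, and so $\norm{[\Psi(M),D_\eps]}_1\to0$. Similarly,
$\norm{[\wt\Psi(\wt M),D_\eps]}_1\to0$ if $\wt\Psi(0_+)$ exists. Since
\[
[W,\varphi_\eps(\wt M)]=-\wt\Psi(\wt M)[\Psi(M),D_\eps],\qquad
[W,\varphi_\eps(M)]=[\wt\Psi(\wt M),D_\eps]\Psi(M),
\]
Lemma~\ref{lma.conc} applies in either case and gives $\Ker A=\{0\}$. \qed

\subsection{Proof of Theorem~\ref{thm.type}(i)}
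\emph{Step 1: if $t>0$ is an atom of $\nu$, then $\Ker(A-t)=\{0\}$ if and only if $\mu_t$ is singular.}
Let $\wh W_t$ be the restriction of $\wh W$ to $\wh X_t=\Ker(\wh M-t)$. By \eqref{gram} and
Section~\ref{sec.prelim}, this space is generated by $\chi_te$ and $\chi_tCe$, and both vectors have
spectral measure $\nu(\{t\})\mu_t$. So $\wh W_t$ has singular spectrum exactly when $\mu_t$ is
singular.

Consider the maps $B=\chi_t(\wh M)\iota$ and $\wt B=\chi_t(\wh M)\wt\iota$ from $X$ to $\wh X_t$. They
agree on $Y$ and map $Y^\perp$ into the span of $\chi_te$, so $B\equiv\wt B$. Also $BJ=CB$ and
$\wt B\wt J=\wt C\wt B$. Therefore
\[
BW\equiv\wt B\wt JJ=\wt C\wt BJ\equiv\wt CBJ=\wh W_tB .
\]
If $\mu_t$ is singular, Theorem~\ref{thm.P} shows that $\norm{\chi_t(M)W^nf}=\norm{BW^nf}\to0$ for all
$f\in X_\ac$. By Lemmas~\ref{lma.conc} and~\ref{lma.atom}, $\Ker(A-t)=\{0\}$.

Otherwise, take a non-zero a.c.\ vector $g$ of $\wh W_t$, and let
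$f=\lim W^{-n}B^*\wh W_t^ng\in X_\ac$. The operator $I-BB^*$ in $\wh X_t$ has rank at most one, so
$\norm{f}=\norm{g}$. Since $MB^*=tB^*$, we have $Af=tf$.

\emph{Step 2: the spectrum of $A$ is countable.}
By \eqref{calc} and the model of Section~\ref{sec.prelim},
$\sigma(A)\subset\sigma(M)\subset\sigma(\wh M)=\supp\nu$. By Weyl's theorem, the points of
$\supp\wt\rho\setminus\supp\rho$ are eigenvalues of $\wt\calM$. Together with the hypothesis, this
shows that all non-zero points of $\supp\nu$ are atoms of $\nu$. So $\sigma(A)$ is countable, and the
eigenvectors of $A$ span $X_\ac$. By Step 1, $A=0$ if and only if all $\mu_t$ are singular. It remains
to apply Theorem~\ref{thm.main}. \qed

\section{Smooth phases: proof of Theorem~\ref{thm.smooth} and Corollary~\ref{cor.generic}}
\label{sec.smooth}

\begin{proof}[Proof of Theorem~\ref{thm.smooth}]
Let $\eta\in C_0^\infty(\wt O)$ be real, and let $U=(\Psi\wt\Psi)(M)$. Applying Krein's theorem to
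$\eta$ and to $\eta\wt\Psi$, we get
\[
W\eta(M)=\wt\Psi(\wt M)\eta(M)\Psi(M)\equiv(\eta\wt\Psi)(\wt M)\Psi(M)\equiv\eta(M)U .
\]
Let $\Omega$ be the wave operator of Theorem~\ref{thm.P} with $U_1=U$, $U_2=W$ and $B=\eta(M)$. Since
$U$ commutes with $M$, we have $\norm{\Omega g}=\norm{\eta(M)P_\ac(U)g}$. By \eqref{calc},
$\norm{\Omega^*f}=\norm{\eta(A)P_\ac(W)f}$. Thus $\eta(A)=0$ if and only if $\eta(M)P_\ac(U)=0$. The
latter means that the pushforward of $\rho|_{\{\eta\ne0\}}$ by $\Psi\wt\Psi$ is singular.

For real $\eta\in C_0^\infty(O)$ we find in the same way that $\eta(\wt M)W\equiv\wt U\eta(\wt M)$,
where $\wt U=(\Psi\wt\Psi)(\wt M)$. This gives the same conclusion with $\wt\rho$ in place of $\rho$.
Since $O\cup\wt O=(0,\infty)$, we have $A=0$ if and only if $\eta(A)=0$ for all $\eta$ of these two
kinds.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor.generic}]
The contraction $T=\wt\Psi(\wt M)\wt MM^{-1}\Psi(M)$ depends continuously on the phases in the strong
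operator topology. Let $\{f_j\}$ be dense in $X$. By Proposition~\ref{prp.stab}, the admissible set is
the intersection over $j$ and $k$ of the open sets $\{\inf_n\norm{T^nf_j}<1/k\}$. To prove density,
approximate $\wt\Psi$ by a smooth phase. Then approximate $\Psi$ so that $\Psi\wt\Psi$ takes finitely
many values, and apply Theorem~\ref{thm.smooth}.
\end{proof}

\section{Counterexamples}\label{sec.counter}

\subsection{Proof of Theorem~\ref{thm.univ}}
We construct the system in the spectral representation of $W$. We use the Takenaka--Malmquist
expansion of the reproducing kernel of a model space in the half-plane.

\emph{Step 1: the operators.}
Replacing $\wt J$ by $c\wt J$, $\abs{c}=1$, multiplies $W$ by $c$. So we may assume that $-1$ is not
an eigenvalue of $U$. Then $U$ can be realised as multiplication by $\beta_0(x)=(i-x)/(i+x)$ in
$X=L^2(\bbR,\omega)$, where $\omega$ has infinite support. Passing to an equivalent measure, we assume
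that $\int e^{\abs{x}}d\omega<\infty$. Then polynomials are dense in $X$.

Let $1=y_0<y_1<\cdots$ satisfy $\sum1/y_n<\infty$; the sequence is specified in Step 3. Put
\[
\beta_n(x)=\frac{iy_n-x}{iy_n+x},\qquad \theta_n=\prod_{k<n}\beta_k,\qquad
\theta=\lim_{n\to\infty}\theta_n,\qquad e_n(x)=\frac{\sqrt{2y_n}}{x+iy_n}\,\theta_n(x).
\]
The function $\theta$ is unimodular on $\bbR$, and $\abs{e_n}^2\le2/y_n$. So
\[
K=\sum_{n\ge0}\jap{\cdot,e_n}e_n,\qquad \wt K=\sum_{n\ge1}\jap{\cdot,e_n}e_n
\]
are non-negative trace class operators, and $\wt K=K-\jap{\cdot,p}p$ with $p=e_0$. A direct
calculation gives
\[
-i(x-x')e_n(x)\overline{e_n(x')}
=\theta_n(x)\overline{\theta_n(x')}-\theta_{n+1}(x)\overline{\theta_{n+1}(x')}.
\]
Hence the integral kernels of $K$ and $\wt K$ are real on the diagonal, and off the diagonal they equal
\[
i\,\frac{1-\theta(x)\overline{\theta(x')}}{x-x'}\qquad\text{and}\qquad
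i\,\frac{\beta_0(x)\overline{\beta_0(x')}-\theta(x)\overline{\theta(x')}}{x-x'}.
\]
It follows that $K$ commutes with the conjugation $Jf=\theta\overline f$, and $\wt K$ commutes with the
conjugation $\wt Jf=\beta_0\theta\overline f$. We have $\wt JJ=U$. Put $H=JK^{1/2}$ and
$\wt H=\wt J\wt K^{1/2}$.

\emph{Step 2: $(H,\wt H,p)$ is a system.}
By partial fractions, the functions $e_n/\beta_0$, $n\ge1$, have the same linear span as the functions
$(x+iy_n)^{-1}$, $n\ge1$. Suppose that $f$ is orthogonal to this span and to all polynomials of degree
less than $m$, where $m\ge0$. Then $f$ is orthogonal to $iy_nx^m/(x+iy_n)$, and letting $n\to\infty$
gives $f\perp x^m$. By induction, the span is dense. So $\wt K$ and $K$ are injective, and (S1) holds
with $W=U$.

A subspace invariant for $H$ and $\wt H$ is invariant for $J$ and $\wt J$, and so it reduces $U$. The
function $p$ does not vanish, so such a subspace can be orthogonal to $p$ only if it is zero. This is
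(S2).

\emph{Step 3: simplicity of the spectra.}
Let $K_N$ and $\wt K_N$ be the partial sums over $n\le N$. The functions $e_n$ are linearly
independent in $X$, because $\supp\omega$ is infinite. So these operators have ranks $N+1$ and $N$. Let
$\delta_N>0$ be the least distance between two distinct eigenvalues of $K_N$ or two distinct
eigenvalues of $\wt K_N$, zero included. Choose $y_n$ inductively, so large that
\[
\norm{e_n}^2\le2^{N-n-1}\delta_N\quad\text{for all }N<n .
\]
Then $0\le K_m-K_N\le\delta_N/2$ for $N<m\le\infty$, where $K_\infty=K$. Suppose that the non-zero
eigenvalues of $K_N$ are simple. By the min-max principle, the $N+1$ largest eigenvalues of $K_m$ are
simple. Taking $m=N+1$, we find that all non-zero eigenvalues of $K_{N+1}$ are simple. By induction
this holds for every $N$, and taking $m=\infty$ shows that $K$ has simple spectrum. The same argument
applies to $\wt K$.

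\emph{Step 4: conclusion.}
The operator $M=K^{1/2}$ is compact, so $A=0$. By Theorem~\ref{thm.main}, our system is the system of
some $u$, and $u\in\BMOA_\simp$ by Step 3. For $n\geq1$, the $(n+1)$-st eigenvalue of $K$ is at most
$\sum_{k\ge n}\norm{e_k}^2$. Choosing $y_n$ larger, we can make this decay as fast as we wish. This
proves (i).

For (ii), replace $K$ and $\wt K$ by $K+I$ and $\wt K+I$, and keep $J$, $\wt J$ and $p$. We obtain a
simple system with the same $W$, and now $A$ is the identity on $X_\ac$. By Theorem~\ref{thm.main}, its
datum is admissible if and only if $X_\ac=\{0\}$. \qed

\subsection{Proof of Theorem~\ref{thm.type}(ii)}
We choose the datum so that, on a suitable subspace, $W$ is a Toeplitz operator up to trace class.

\emph{Step 1: the datum.}
Put $x(s)=s^2-s_*^2$. The point $s_*$ is not isolated in $\supp\rho_0$. So there are points
$s_n\in\supp\rho_0$, $n\ge0$, such that the numbers $x_n=x(s_n)$ are non-zero and satisfy
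\[
\abs{x_0}\le s_*^2/4,\qquad \abs{x_{n+1}}\le4^{-n-2}\abs{x_n}.
\]
Define
\[
I_n=\{s>0:\abs{x(s)-x_n}<2^{-n-1}\abs{x_n}\},\qquad
\wt I_n=\{s>0:\abs{x(s)-x_n/2}<\abs{x_n}/4\}.
\]
The intervals $I_n$ are pairwise disjoint, have positive $\rho_0$-measure and lie in
$(s_*/2,\infty)$. The intervals $\wt I_n$ are also pairwise disjoint. Let $w_n=c\,2^{-n/2}$, and put
\[
d\rho=\frac{w_n^2}{\rho_0(I_n)}\,d\rho_0\quad\text{on }I_n,\qquad
d\rho=c^2s^2x(s)^2\,d\rho_0\quad\text{outside }\bigcup_nI_n .
\]
We fix $c>0$ so small that \eqref{norm} holds. Since $s_*$ is not an atom, $\rho$ is equivalent to
$\rho_0$. Let $\Psi=(-1)^n$ on $I_n$ and $\wt\Psi=(-1)^n$ on $\wt I_n$, and let the phases equal $1$
elsewhere.

\emph{Step 2: approximate eigenvectors of $\wt M$.}
In $X=L^2(\rho)$, put $K=M^2-s_*^2$ and $\wt K=\wt M^2-s_*^2=K-\jap{\cdot,p}p$, where $p=\1$. Let
\[
e_n=w_n^{-1}\chi_{I_n},\qquad f_n=\sum_{k\ge1}2^{-k/2}e_{n+k},\qquad r_n=p-w_n(e_n+f_n).
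\]
The vectors $e_n$ are orthonormal, $\norm{f_n}=1$, and $\jap{e_n,p}=\jap{f_n,p}=w_n$. The function
$r_n$ is the indicator of the complement of $\bigcup_{j\ge n}I_j$. Hence, for $n\ge1$, the function
$h_n=r_n/x$ belongs to $X$ and $\norm{h_n}=O(1/\abs{x_{n-1}})$. Put
\[
c_n=\frac{x_n}{2w_n},\qquad d_n=\frac{c_n}{w_n}\bigl(1-\jap{h_n,p}\bigr),\qquad
v_n=e_n-f_n+c_nh_n+d_ne_n .
\]
Since $\abs{x_n/x_{n-1}}\le4^{-n}$, we have $\norm{c_nh_n}+\abs{d_n}=O(2^{-n})$. By the choice of
$d_n$,
\[
\jap{v_n,p}\,p=c_np=\tfrac{x_n}2(e_n+f_n)+c_nr_n .
\]
Using $Kh_n=r_n$, we obtain
\[
\bigl(\wt K-\tfrac{x_n}2\bigr)v_n
=(K-x_n)e_n-Kf_n+d_n\bigl(K-\tfrac{x_n}2\bigr)e_n-\tfrac{x_n}2c_nh_n .
\]
Each term on the right has norm $O(2^{-n}\abs{x_n})$. On the other hand,
$\abs{\wt\Psi(s)-(-1)^n}\le8\abs{x(s)-x_n/2}/\abs{x_n}$ for all $s\ge0$. By the spectral theorem,
\begin{equation}\label{quasi}
\norm{\bigl(\wt\Psi(\wt M)-(-1)^n\bigr)(e_n-f_n)}=O(2^{-n}).
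\end{equation}

\emph{Step 3: comparison with a multiplication operator.}
Define $B:L^2(\bbT)\to X$ by $Bz^n=e_n$ for $n\ge0$ and $Bz^n=0$ for $n<0$. Let $Rg(z)=g(-z)$; then
$\Psi(M)B=BR$. With $\alpha=2^{-1/2}$, consider the Blaschke factor
\[
b(z)=\frac{\alpha-z}{1-\alpha z}=\alpha\Bigl(1-\sum_{k\ge1}\alpha^kz^k\Bigr),
\]
and denote multiplication by $b$ in $L^2(\bbT)$ by the same letter. We have
$B(bz^n)=\alpha(e_n-f_n)$ for $n\ge0$, and $\norm{B(bz^n)}=O(\alpha^{\abs{n}})$ for $n<0$. By
\eqref{quasi},
\[
\sum_{n\in\bbZ}\norm{(\wt\Psi(\wt M)Bb-BbR)z^n}<\infty,
\]
and so $\wt\Psi(\wt M)Bb\equiv BbR$. It follows that
\[
WB=\wt\Psi(\wt M)BR\equiv BbR\,\overline b\,R=B\phi,\qquad \phi(z)=b(z)/b(-z).
\]

\emph{Step 4: conclusion.}
The function $\phi$ is rational, unimodular on $\bbT$ and non-constant. So multiplication by $\phi$
has purely a.c.\ spectrum. By Theorem~\ref{thm.P}, the limit $f=\lim W^{-n}B\phi^n$ exists and belongs
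to $X_\ac$. Since $\phi(-z)=\overline{\phi(z)}$ on $\bbT$, the $k$-th and $(-k)$-th Fourier
coefficients of $\phi^n$ have the same modulus. Hence $\norm{B\phi^n}^2=\norm{P\phi^n}^2\ge1/2$, and
\[
\norm{Af}=\lim_{n\to\infty}\norm{MB\phi^n}\ge\frac{s_*}{2\sqrt2}>0 .
\]
By Theorem~\ref{thm.main}, the datum is not admissible. \qed

\begin{remark*}
The answer to the question of \cite{GPT} is negative for self-adjoint Hankel matrices as well. In the
last construction, let $\rho_0$ be carried by a sequence strictly increasing to $s_*$. The operators
$\wt J(s_*^2-\wt M^2)^{1/2}$ and $J(s_*^2-M^2)^{1/2}$, together with $p$, form a simple system with real
phases. Its modulus is compact, so its datum is admissible. Its unitary operator is $J\wt J=W^*$, which
has a non-trivial a.c.\ part.
\end{remark*}

\begin{thebibliography}{99}

\bibitem{CP} R.~W.~Carey, J.~D.~Pincus, \emph{Commutators, symbols and determining functions},
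J. Funct. Anal. \textbf{19} (1975), 50--80.

\bibitem{GaPu} S.~R.~Garcia, M.~Putinar, \emph{Complex symmetric operators and applications II},
Trans. Amer. Math. Soc. \textbf{359} (2007), 3913--3931.

\bibitem{GG1} P.~G\'erard, S.~Grellier, \emph{Inverse spectral problems for compact Hankel operators},
J. Inst. Math. Jussieu \textbf{13} (2014), 273--301.

\bibitem{GG2} P.~G\'erard, S.~Grellier, \emph{The cubic Szeg\H{o} equation and Hankel operators},
Ast\'erisque \textbf{389} (2017).

\bibitem{GP1} P.~G\'erard, A.~Pushnitski, \emph{An inverse problem for self-adjoint positive Hankel
operators}, Int. Math. Res. Not. (2015); arXiv:1401.2042.

\bibitem{GP2} P.~G\'erard, A.~Pushnitski, \emph{Inverse spectral theory for a class of non-compact
Hankel operators}, Mathematika \textbf{65} (2019), 132--156.

\bibitem{GP3} P.~G\'erard, A.~Pushnitski, \emph{Unbounded Hankel operators and the flow of the cubic
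Szeg\H{o} equation}, Invent. Math. \textbf{232} (2023); arXiv:2206.11543.

\bibitem{GP4} P.~G\'erard, A.~Pushnitski, \emph{Singularity formation in integrable PDE: a
spectral-theoretic perspective}, arXiv:2612.26509.

\bibitem{GPT} P.~G\'erard, A.~Pushnitski, S.~Treil, \emph{An inverse spectral problem for non-compact
Hankel operators with simple spectrum}, J. Anal. Math. (2024); arXiv:2211.00965. Statement numbers
refer to the arXiv version.

\bibitem{LT} Z.~Liang, S.~Treil, \emph{A dynamical system approach to the inverse spectral problem for
Hankel operators: the general case}, arXiv:2204.00115.

\bibitem{MPT} A.~V.~Megretskii, V.~V.~Peller, S.~R.~Treil, \emph{The inverse spectral problem for
self-adjoint Hankel operators}, Acta Math. \textbf{174} (1995), 241--309.

\bibitem{Pearson} D.~B.~Pearson, \emph{A generalization of the Birman trace theorem},
J. Funct. Anal. \textbf{28} (1978), 182--186.

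\bibitem{SzNF} B.~Sz.-Nagy, C.~Foias, H.~Bercovici, L.~K\'erchy, \emph{Harmonic analysis of operators
on Hilbert space}, 2nd ed., Springer, 2010.

\bibitem{Yafaev} D.~R.~Yafaev, \emph{Mathematical scattering theory: general theory},
Amer. Math. Soc., 1992.

\end{thebibliography}

\end{document}
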